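\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Integrability conditions for two-dimensional lattices\\ with an incomplete set of integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known integrability conditions for lattices $u_{n,xy}=f(u_{n+1},u_n,u_{n-1})$ assume that reductions of every length have complete sets of integrals in both characteristic directions. We show that three integrals of one reduction in one direction are enough. Let $f$ be nonlinear and depend on both neighbours. If a reduction with at least 16 fields, whose end equations are coupled to the rest, has three independent integrals, then the lattice is one of the three forms of the Toda lattice. Two integrals do not suffice. We also prove that an irreducible system $u_{xy}=F(u)$ of $N$ equations, where $F$ is not polynomial along any direction, has $0$, $1$ or $N$ independent integrals, and that two integrals force the Toda system of a simple Lie algebra. A version of this result holds for systems depending explicitly on $x$ and $y$.
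\end{abstract}

\section{Introduction}

Integrable equations with three independent variables are often recognized through their two-dimensional reductions. In this article we ask how much has to be known about the reductions of a lattice
\begin{equation}\label{lat}
u_{n,xy}=f(u_{n+1},u_n,u_{n-1}),\qquad n\in\mathbb Z,
\end{equation}
in order to determine $f$. The function $f$ is analytic, with poles allowed, in $\Omega^3$ for a domain $\Omega\subset\C$. The best known members of the class are the three forms of the Toda lattice
\begin{align}
u_{n,xy}&=e^{u_{n+1}-2u_n+u_{n-1}},\label{T1}\\
u_{n,xy}&=e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}},\label{T2}\\
u_{n,xy}&=e^{u_{n+1}}-2e^{u_n}+e^{u_{n-1}}.\label{T3}
\end{align}
By a reduction of (\ref{lat}) we mean a system
\begin{equation}\label{red}
\begin{aligned}
u_{1,xy}&=\varphi(u_2,u_1),\\
u_{n,xy}&=f(u_{n+1},u_n,u_{n-1}),\qquad 1<n<N,\\
u_{N,xy}&=\psi(u_N,u_{N-1})
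\end{aligned}
\end{equation}
with locally analytic $\varphi$ and $\psi$. Put $u=(u_1,\dots,u_N)$.

\medskip
{\bf Definition 1.} {\it A locally analytic function $I(x,u,u_x,u_{xx},\dots)$ of finitely many variables is an integral if $D_yI=0$ by virtue of the system. Integrals $I_1,\dots,I_r$ are independent if $x$ and all $D_x^kI_j$, $k\ge0$, are functionally independent.}
\medskip

A complete set consists of $N$ independent integrals. A system with complete sets in both directions $x$ and $y$ is called Darboux integrable.

Darboux integrability of reductions of every length was proposed as a test for lattices in \cite{H13,HK20}. Habibullin, Kuznetsova and Sakieva \cite{HKS} proved that if (\ref{lat}) passes this test, then $f$ is a quasi-polynomial and $f_{u_{n+1}u_{n-1}}$ is a multiple of one exponential of a special form. These conditions leave two functions of two variables undetermined. They were applied in \cite{FHKN}. The current list of quasilinear lattices passing the test is given in \cite{GH}, see also \cite{HS}. Its members without first derivatives are (\ref{T1})--(\ref{T3}).

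For finite systems the basic result is due to Shabat and Yamilov \cite{SY}. A system
\begin{equation}\label{toda}
w_{i,xy}=\sum_{j=1}^N a_{ij}e^{w_j},\qquad i=1,\dots,N,
\end{equation}
with a nondegenerate indecomposable matrix has a complete set of integrals exactly when, after normalization, $(a_{ij})$ is the Cartan matrix of a simple Lie algebra. A construction of the integrals can be found in \cite{Nie}.

These classifications rest on the fact that a complete set of integrals makes the characteristic algebra finite-dimensional. For an incomplete set this is no longer true. The purpose of the present article is to remove the completeness assumption. We replace $2N$ integrals for every $N$ by three integrals for a single $N\ge16$, and we show that the number three is optimal (Theorem~3). For a wide class of systems $u_{xy}=F$, assumed neither exponential nor Lagrangian, two integrals already imply (\ref{toda}) (Theorems~1 and~2).

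Instead of the characteristic algebra we study the linearization of the given integrals and its ranks on constant subspaces. Linearizations of integrals are a familiar tool in the theory of symmetries of Toda type systems \cite{SS,St}. Lemma~5 below is an operator version of the commutator sequences used in \cite{SY,HKS}. Lemma~3 is modelled on the method of Kovalevskaya exponents for ordinary differential equations \cite{AvM,Yo}. The term ``screening'' is borrowed from conformal field theory, see \cite{FF}.

The plan is the following. In \S2 we introduce the rank of a subspace and obtain two bounds for it. In \S3 we investigate the exponential vector fields preserving the integrals and deduce the results on systems. In \S4 we prove the main result on lattices. Two longer proofs are placed in the Appendix.

\section{Preliminaries}

Consider an analytic system
\begin{equation}\label{sys}
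u_{xy}=F(u),\qquad u\in V=\C^N .
\end{equation}
We write $D=D_x$, $u^{(k)}=D^ku$ and $u'=u^{(1)}$. The derivative along $v\in V$ is $\partial_v$, and $\partial_j=\partial/\partial u_j$. The Jacobi matrix of a vector field $G(u)$ is $G_u$. A subspace $U\subset V$ is {\it invariant} under $G$ if $G_u(c)U\subset U$ for all $c$.

The coefficient of $u_y$ in $D_yI=0$ shows that an integral does not depend on $u$. Let $\cF$ be the field of meromorphic functions of finitely many of the variables $x,u',u'',\dots$ on a small connected domain. The ring $\cD=\cF[D]$ of differential operators is left and right Euclidean. It has a skew field of fractions, so matrices over $\cD$ have a rank. We write $P[h]$ for the action of an operator on a function, while juxtaposition means composition. Put
\[
\ell_I=\sum_{k\ge1}\frac{\partial I}{\partial u^{(k)}}D^{k-1},\qquad
Z_G=\sum_{k\ge1}D^{k-1}[G]\,\frac{\partial}{\partial u^{(k)}} .
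\]
Then $Z_GI=\ell_I[G]$ and $D_yI=\ell_I[F]$. The derivation $Z_G$ commutes with $D$ on $\cF$, and we apply it to operators coefficientwise.

Fix independent integrals $I_1,\dots,I_r$ and let $\ell$ be the $r\times N$ matrix with rows $\ell_{I_j}$. Since $\ell_{DI}=D\ell_I$, independence means that $\ell$ has rank $r$. Let $\cE$ be the set of locally analytic vector fields $G(u)$ such that
\begin{equation}\label{E}
\ell[G]=0 .
\end{equation}
It contains $F$. The matrix $\ell$ does not involve $u$, so (\ref{E}) is a linear system of differential equations for $G$ with constant coefficients. In particular $\cE$ is closed under translations and differentiations. Linearizing (\ref{E}) and using the symmetry of the second derivatives of $I_j$, we obtain
\begin{equation}\label{lin}
(Z_G\ell)D=-\ell\,G_u,\qquad G\in\cE .
\end{equation}

A covector $\gamma\in V^*$ is an {\it exponent} of a scalar or vector function $H(u)$ if $p(\gamma)=0$ for every polynomial $p$ such that $p(\partial)H=0$. The following facts are standard.

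\medskip
{\bf Lemma 1.} {\it a) For every exponent $\gamma$ of $H$ there is a constant $\beta\ne0$ such that $\beta e^{\gamma(u)}$ satisfies all homogeneous linear equations with constant coefficients satisfied by $H$.

b) If all exponents of $H$ vanish on $v$, then $H$ is polynomial along $v$, that is, $\partial_v^kH=0$ for some $k$.

c) If $H$ has finitely many exponents $\gamma$, then it is a sum of the $e^{\gamma(u)}$ with polynomial coefficients.}

{\bf Proof.} The components $H_i$ generate a module over $\C[\partial]$ whose annihilator lies in the maximal ideal of $\gamma$. By Nakayama's lemma there is a nonzero functional $\chi$ on this module with $\chi(\partial_vh)=\gamma(v)\chi(h)$. Take $\beta_i=\chi(H_i)$. Parts b) and c) follow from the Nullstellensatz. Lemma 1 is proved.
\medskip

For a subspace $U\subset V$ let $\rk U$ be the rank of the system of columns $\ell v$, $v\in U$. Let $\cR_U$ be the finitely generated left $\cD$-module of all rows $P=\Lambda\ell$, $\Lambda\in\cD^r$, such that $Pv=0$ for $v\in U$. The {\it closure} of $U$ is
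\[
\overline U=\{v\in V:\ Pv=0\ \text{for all}\ P\in\cR_U\}.
\]
By linear algebra over the skew field, $\overline U$ is the largest subspace that contains $U$ and has the same rank. We write $\overline\beta$ for the closure of $\C\beta$, and $K=\{v:\ell v=0\}$ for the closure of zero.

\medskip
{\bf Lemma 2.} {\it Let $G\in\cE$.

a) If $PH(u)=0$ as an operator for all $P\in\cR_U$, then $H$ takes values in $\overline U$.

b) If $v_i\in\overline U$, $Q_i\in\cD$ and $\sum_i\ell v_iDQ_i=0$, then
\begin{equation}\label{rel}
\sum_iP\,(\partial_{v_i}G)\,Q_i=0\qquad\text{for all}\ P\in\cR_U .
\end{equation}

c) If $G_u(c)U\subset\overline U$ for all $c$, then $\overline U$ is invariant under $G$.}

{\bf Proof.} a) Write $H=\sum h_i(u)v_i$ with linearly independent functions $h_i$. The operators $Pv_i$ do not involve $u$. Hence the highest coefficients in $\sum Pv_ih_i$ cannot cancel, and all $Pv_i$ vanish.

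b) Let $P=\Lambda\ell$. Apply $Z_G$ to the relation, multiply by $\Lambda$ on the left, and use (\ref{lin}) and $Pv_i=0$.

c) For $v_0\in\overline U$ there is a relation as in b) with $Q_0\ne0$ and with the other $v_i$ in $U$. Then (\ref{rel}) gives $P\,\partial_{v_0}G=0$, and a) applies. Lemma 2 is proved.
\medskip

Taking $U=0$, we see that $K$ is invariant under all of $\cE$. So the integrals and the fields from $\cE$ descend to $V/K$, and the ranks do not change.

We need two upper bounds for the rank. The first is proved in the Appendix.

\medskip
{\bf Lemma 3.} {\it Let $G\in\cE$ take values in $U$. Suppose that for some $\rho\in U$, $\kappa\in\C$ and some linear operator $A$ on $U$
\[
G(s\rho)=e^{2\kappa s}\rho,\qquad G_u(s\rho)|_U=e^{2\kappa s}A
\]
for all small $s$. Then $\rk U$ does not exceed the number of eigenvalues of $A$, counted with multiplicity, of the form $\kappa k(k+1)$, $k=0,1,2,\dots$}

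\medskip
{\bf Lemma 4.} {\it Let $G\in\cE$ be polynomial and let $W$ be invariant under $G$. Then there is a chain of $G$-invariant subspaces from $0$ to $W$ in which at least $\rk W$ successive quotients are one-dimensional.}

{\bf Proof.} Let $U\subset W$ be invariant with $\rk U<\rk W$. By Lemma 2c we may replace $U$ by $\overline U\cap W$. It suffices to find $v\in W\setminus U$ such that $\partial_vG$ takes values in $U$. Indeed, $U+\C v$ is then invariant of rank $\rk U+1$, and we can iterate starting from $U=0$.

Let $W_d$ consist of those $v\in W$ for which every $Pv$, $P\in\cR_U$, is divisible by $D^d$ on the right. These subspaces decrease from $W_0=W$ and stabilize at $U$. Choose $d$ with $W_d\ne U=W_{d+1}$ and take $v\in W_d\setminus U$. For $P=\Lambda\ell\in\cR_U$ formula (\ref{lin}) gives
\[
PG_u=(Z_G\Lambda)\ell D-(Z_GP)D .
\]
The rows $PG_u$ and $Z_GP$ vanish on $U$. Hence $(Z_G\Lambda)\ell$ belongs to $\cR_U$ for every fixed value of $u$ in its coefficients. Therefore $P\,\partial_vG$ is divisible by $D^{d+1}$ on the right, and the same holds with $\partial_vG$ replaced by any of its derivatives in $u$. If the polynomial $\partial_vG$ were nonzero modulo $U$, one of its derivatives would be congruent to a constant vector in $W_{d+1}\setminus U$. This is impossible. Lemma 4 is proved.

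\section{Investigation of the exponential fields}

In Lemmas 5--9 we assume that $K=0$. A {\it screening} is a field $\beta e^{\theta}\in\cE$, where $\beta\in V\setminus0$ and $\theta=\alpha(u)$, $\alpha\in V^*$. Put $a=\alpha(\beta)$. The column $\ell\beta$ annihilates $e^\theta$, so
\[
\ell\beta=M(D-\theta'),\qquad 0\ne M\in\cD^r .
\]
Adjoin a variable $\tau$ with $D\tau=e^\theta$. Extend $Z=Z_{\beta e^\theta}$ by the rules $Zu=\tau\beta$ and $Z\tau=a\tau^2/2$, so that it still commutes with $D$. We have
\begin{equation}\label{Zl}
Z\ell=-Me^{\theta}\alpha,\qquad ZM=0 .
\end{equation}
The first formula follows from (\ref{lin}), since $(D-\theta')e^\theta=e^\theta D$. The second is obtained by applying $Z$ to the factorization of $\ell\beta$. For any function $H(u)$ induction gives
\begin{equation}\label{Zk}
Z^kH=\tau^kp_k(\partial_\beta)H,\qquad p_k(t)=\prod_{j=0}^{k-1}\Bigl(t+\frac{ja}2\Bigr).
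\end{equation}
We will repeatedly use the fact that an operator of order at most $k$ annihilating $1,\tau,\dots,\tau^k$ is zero.

\medskip
{\bf Lemma 5.} {\it Let $\tilde\beta\in V$, $\tilde\theta=\tilde\alpha(u)+\phi(x)$ and $\ell\tilde\beta=\tilde M(D-\tilde\theta')$. Put $p=\tilde\alpha(\beta)$ and $q=\alpha(\tilde\beta)$. If $p+ka/2\ne0$ for all integers $k\ge1$, then $p\tilde M=qM$.}

{\bf Proof.} Put $L=p\tilde M-qM$ and $g_k=\tau^ke^{\theta+\tilde\theta}$. Applying $Z$ to the factorization of $\ell\tilde\beta$, we find
\[
(Z\tilde M)(D-\tilde\theta')=Le^\theta .
\]
Let both sides act on $\tau^ke^{\tilde\theta}$. This gives $L[g_0]=0$ and $L[g_k]=k(Z\tilde M)[g_{k-1}]$. Suppose that $L[g_{k-1}]=0$. Since $ZL=pZ\tilde M$ and $Zg_{k-1}=(p+(k+1)a/2)g_k$, we get
\[
0=Z\bigl(L[g_{k-1}]\bigr)=\frac{k+1}{k}\Bigl(p+\frac{ka}2\Bigr)L[g_k].
\]
By induction $L$ annihilates all $g_k$, so $L=0$. Lemma 5 is proved.

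\medskip
{\bf Lemma 6.} {\it For large $k$ and every $G\in\cE$ the field $p_k(\partial_\beta)G$ takes values in $\overline\beta$.}

{\bf Proof.} Let $P=\Lambda\ell\in\cR_{\C\beta}$, so that $\Lambda M=0$. By (\ref{Zl}) we have $\Lambda Z^j\ell=0$ for $j\ge1$. Apply $Z^k$ and then $\Lambda$ to (\ref{E}). By (\ref{Zk}) the result is $P[\tau^kH]=0$, where $H=p_k(\partial_\beta)G$. Differentiation in $\tau$ shows that $PH$ annihilates $1,\dots,\tau^k$. If $k$ exceeds the orders of the generators of $\cR_{\C\beta}$, then $PH=0$ for all $P$, and Lemma 2a applies. Lemma 6 is proved.
\medskip

We call a screening {\it regular} if $\alpha(\beta)\ne0$ and $\overline\beta=\C\beta$.

\medskip
{\bf Lemma 7.} {\it Let $\beta e^{\alpha(u)}$ and $\tilde\beta e^{\tilde\alpha(u)}$ be screenings, possibly equal, with $\tilde\alpha(\beta)\neq0$. Then either the first one is regular, or the rank one subspace $\overline\beta$ is invariant under all of $\cE$.}

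{\bf Proof.} Put $S=\overline\beta$. Since $K=0$, it is the closure of each of its nonzero vectors.

Suppose first that $a=0$. Lemma 5 gives $p\tilde M=qM$ with $p\ne0$. Hence $q\ne0$ and $\tilde\beta\in S\setminus\C\beta$. Moreover
\[
\ell\,(q\beta+tp\tilde\beta)=qM\bigl((1+t)D-(\alpha+t\tilde\alpha)(u')\bigr).
\]
So the vector $q\beta+tp\tilde\beta\in S$ and the covector $(\alpha+t\tilde\alpha)/(1+t)$ define a screening. Their pairing is $2pqt+O(t^2)$, which is nonzero for small $t\ne0$. Thus it remains to treat the case $a\ne0$, $\dim S\ge2$.

Let $G\in\cE$, and let $H$ be $G$ with its values taken modulo $S$. For every nonzero $v\in S$ there are nonzero $Q,Q_1\in\cD$ with $\ell\beta DQ=\ell vDQ_1$. By (\ref{rel}),
\begin{equation}\label{two}
P\,(\partial_\beta H)\,Q=P\,(\partial_vH)\,Q_1,\qquad P\in\cR_S .
\end{equation}
These are linear equations for $H$ with constant coefficients. If $\gamma$ is an exponent of $H$, then by Lemma 1a they hold for some $be^{\gamma(u)}$ with $0\ne b\in V/S$. Since $\dim S\ge2$, we can choose $v$ with $\gamma(v)=0$. Choosing also $P$ with $Pb\ne0$, we get $\gamma(\beta)=0$.

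By Lemma 1b a power of $\partial_\beta$ annihilates $H$. By Lemma 6 so does $p_k(\partial_\beta)$, and zero is a simple root of $p_k$. Hence $\partial_\beta H=0$. Now (\ref{two}) and Lemma 2a give $\partial_vH=0$ for all $v\in S$. Lemma 7 is proved.

\subsection{Investigation of regular screenings}

We normalize regular screenings by the condition $\alpha(\beta)=2$.

\medskip
{\bf Lemma 8.} {\it Let $\beta e^\theta$ be a regular screening.

a) If $g(u)\beta\in\cE$, then $g$ is a constant multiple of $e^\theta$.

b) Every $G\in\cE$ has the form $G=\nu\beta e^\theta+G_0+\dots+G_{k-1}$, where $\nu\in\C$, $G_j\in\cE$, $\partial_\beta G_j=-jG_j$ and $\alpha(G_0)=0$.}

{\bf Proof.} First note that for a function $h$ of $u,u',\dots$
\begin{equation}\label{van}
Zh=0,\quad M[e^\theta h]=0\qquad\Longrightarrow\qquad h=0 .
\end{equation}
Indeed, applying $Z^k$ and using (\ref{Zl}), (\ref{Zk}), we see that $Me^\theta h$ annihilates all $\tau^k$.

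a) For any point $c$ the field $\bigl(g(c+u)-g(c)e^{\theta}\bigr)\beta\in\cE$ vanishes at $u=0$. Apply Lemma 3 with $U=\C\beta$, $\rho=0$, $\kappa=0$. Since $\rk U=1$, we get $A=0$, that is, $\partial_\beta g(c)=2g(c)$. So $h=D[e^{-\theta}g]$ satisfies $Zh=0$. Also $M[e^\theta h]=\ell[g\beta]=0$, and (\ref{van}) gives $h=0$.

b) By Lemma 6 and part a), $p_k(\partial_\beta)G$ is a multiple of $\beta e^\theta$. Since $p_k(2)\ne0$, the operator $p_k(\partial_\beta)$ annihilates $G-\nu\beta e^\theta$ for some $\nu$. The roots $0,-1,\dots,1-k$ of $p_k$ are simple, which gives the decomposition. Finally $ZG_0=0$, so applying $Z$ to $\ell[G_0]=0$ yields $M[e^\theta\alpha(G_0)]=0$. By (\ref{van}), $\alpha(G_0)=0$. Lemma 8 is proved.
\medskip

Recall that a generalized Cartan matrix has $a_{ii}=2$ and nonpositive integers off the diagonal, with $a_{ij}=0$ exactly when $a_{ji}=0$. If all its principal minors are positive, then it is the Cartan matrix of a semisimple Lie algebra and its inverse has nonnegative entries \cite[Ch.~4]{Kac}.

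\medskip
{\bf Lemma 9.} {\it For any finite set of distinct regular screenings $\beta_ie^{\alpha_i(u)}$ the numbers $a_{ij}=\alpha_i(\beta_j)$ form the Cartan matrix of a semisimple Lie algebra. In particular the $\beta_i$ are linearly independent.}

{\bf Proof.} By Lemma 8a no two of the $\beta_i$ are proportional. By regularity any two of them span a subspace of rank two, so the columns $M_i$, $M_j$ are not proportional. Lemma 5 shows that for $i\ne j$ either $a_{ij}$ is a negative integer or $a_{ij}=a_{ji}=0$. Thus $(a_{ij})$ is a generalized Cartan matrix.

Suppose that a principal minor is not positive. Take a minimal principal submatrix $C$ with $\det C\le0$, and let $J$ be its index set. Then $C$ is indecomposable and $|J|\ge2$. The $j$-th column $\xi$ of the adjugate of $C$ satisfies $\xi_j>0$ and $(C\xi)_i=0$ for $i\ne j$. The submatrix on $J\setminus\{j\}$ has a nonnegative inverse, so $\xi\ge0$. The sum $c$ of these columns is therefore positive, and
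\[
Cc=2\kappa\,(1,\dots,1)^T,\qquad 2\kappa=\det C\le0 .
\]
Apply Lemma 3 to
\[
U=\sum_{j\in J}\C\beta_j,\qquad G=\sum_{j\in J}c_j\beta_je^{\alpha_j(u)},\qquad \rho=\sum_{j\in J}c_j\beta_j .
\]
The operator $A$ is induced by $B=\operatorname{diag}(c)\,C$ through the surjection $\C^J\to U$. We have $Bc=2\kappa c$, and $t-B$ is a nonnegative irreducible matrix for large $t$. By the Perron--Frobenius theorem $2\kappa$ is a simple eigenvalue of $B$ and all other real eigenvalues are greater. If $\kappa<0$, zero is not an eigenvalue. So for every $\kappa\le0$ exactly one eigenvalue of $B$ has the form $\kappa k(k+1)$, and $\rk U\le1$. But $|J|\ge2$ implies $\rk U\ge2$. Lemma 9 is proved.

\medskip
{\bf Lemma 10.} {\it Let $r\ge2$. Suppose that no subspace except $0$ and $V$ is invariant under all of $\cE$, and that for every $v\ne0$ some field in $\cE$ is not polynomial along $v$. Then $K=0$, and $\cE$ is spanned by $N$ regular screenings whose matrix $\alpha_i(\beta_j)$ is the Cartan matrix of a simple Lie algebra.}

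{\bf Proof.} The subspace $K\neq V$ is invariant, so $K=0$. By Lemma 1 the covectors of the screenings span $V^*$. Since $r\ge2$, there is no invariant subspace of rank one. By Lemma 7 all screenings are regular. By Lemma 9 there are exactly $N$ of them, and the $\beta_j$ form a basis. By Lemma 8b every $G\in\cE$ is a finite sum of joint eigenfunctions of the $\partial_{\beta_j}$ lying in $\cE$, that is, of screenings. The $\beta_j$ belonging to one block of the Cartan matrix span an invariant subspace, so there is only one block. Lemma 10 is proved.
\medskip

We call system (\ref{sys}) {\it irreducible} if $F$ has no invariant subspaces except $0$ and $V$.

\medskip
{\bf Theorem 1.} {\it Let system (\ref{sys}) be irreducible, and let $F$ be polynomial along no nonzero vector. If the system has two independent integrals, then an affine change of $u$ reduces it to (\ref{toda}) with the Cartan matrix of a simple Lie algebra. Consequently the maximal number of independent integrals is $0$, $1$ or $N$.}

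{\bf Proof.} By Lemma 10, $F=\sum\nu_j\beta_je^{\alpha_j(u)}$. All $\nu_j$ are nonzero, since otherwise $F$ would be constant along some vector. Put $w_j=\alpha_j(u)+\log\nu_j$. The resulting system (\ref{toda}) has $N$ independent integrals \cite{SY,Nie}. Theorem 1 is proved.
\medskip

One integral is not enough. For every symmetric matrix $(a_{ij})$ with inverse $(a^{ij})$, system (\ref{toda}) has the integral $\sum_{i,j}a^{ij}\bigl(w_{i,xx}-\frac12w_{i,x}w_{j,x}\bigr)$.

Explicit dependence on $x$ and $y$ can be allowed if irreducibility is required of the nonlinear part. In the next theorem the integrals may depend on $y$ as well as on $x$.

\medskip
{\bf Theorem 2.} {\it Let $F(x,y,u)$ be analytic. Suppose that for each fixed $(x,y)$ it is polynomial along no nonzero vector, and that the fields $\partial_1F,\dots,\partial_NF$ have no common invariant subspace except $0$ and $V$. If the system $u_{xy}=F(x,y,u)$ has two independent integrals, then near a generic point a substitution $w=Bu+b(x,y)$ with a constant matrix $B$ reduces it to (\ref{toda}) with the Cartan matrix of a simple Lie algebra.}
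\medskip

The proof is given in the Appendix.

\section{The integrability conditions for the lattice}

From now on $f$ is not an affine function, both $f_{u_{n+1}}$ and $f_{u_{n-1}}$ are not identically zero, and $N\ge16$. Let $F$ be the right-hand side of (\ref{red}), let $f_n=f(u_{n+1},u_n,u_{n-1})$, and let $e_n$ be the standard basis of $V$. By analytic continuation in $\Omega^N$, identities between derivatives of the $f_n$ remain valid after a shift of $n$.

We call the left end {\it detached} if $\varphi$ does not depend on $u_2$, and the right end detached if $\psi$ does not depend on $u_{N-1}$. A detached end is a separate scalar equation, which may have an integral whatever $f$ is. Let $\delta\in\{0,1,2\}$ be the number of detached ends. The vectors $e_n$ of all other sites span an $F$-invariant subspace $V^0$ of codimension $\delta$.

A nonzero vector or covector on $V^0$ is {\it short} if its support lies in five consecutive sites. Its {\it hull} is the smallest interval containing its support. We assign to $f$ a number $\omega$ as follows:
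\begin{itemize}
\item $\omega=0$ if $f_{u_{n+1}u_{n-1}}\not\equiv0$;
\item $\omega=2$ if $f=g_+(u_{n+1})+g_0(u_n)+g_-(u_{n-1})$;
\item $\omega=1$ otherwise.
\end{itemize}

{\bf Lemma 11.} {\it Let $S\subset V^0$ be invariant under $F$.

a) If $S$ contains $e_n$ and $e_{n+1}$, then $S=V^0$.

b) If $S$ contains a short vector, then $\dim V^0/S\le\min(\omega,1)$.

c) If $S$ contains no short vector, then $\dim S\le2-\omega$.}

{\bf Proof.} Let $S^\perp$ be the annihilator of $S$ in $(V^0)^*$. For generic $c$ the matrix $A=F_u(c)|_{V^0}$ is tridiagonal, and all its entries next to the diagonal are nonzero. So each application of $A$ extends the hull of a vector by exactly one site on each side, until an end is reached.

Let $v\in S$ and $\lambda\in S^\perp$ be nonzero, and let $\lambda$ vanish on the hull of $v$. Since $\lambda(A^kv)=0$ for all $k$, the support of $\lambda$ must be reached on both sides at the same step. This has two consequences.
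\begin{itemize}
\item[(i)] The hulls of nonzero $v\in S$ and $\lambda\in S^\perp$ always intersect.
\item[(ii)] If $S$ contains vectors with hulls $[i,i+s]$ and $[i+1,i+s+1]$, then $\dim S^\perp\le s$.
\end{itemize}
For (ii), observe that the support of a nonzero $\lambda$ vanishing on $[i,i+s+1]$ cannot be reached on both sides at once from each of the two hulls. So restriction to these $s+2$ sites is injective on $S^\perp$, and its image satisfies two independent conditions. By transposition, (ii) also holds with $S$ and $S^\perp$ interchanged. Part a) is the case $s=0$.

b) Let $v\in S$ be short, with hull starting at $i$. We first show that $S$ contains a nonzero vector supported in $[1,6]$. If $i\le2$, take $v$. Otherwise the hull of $v^*=A^{i-3}v$ starts at $3$. Let $t\in\{-1,0,1\}$ be the largest number for which $\partial_{n+t}f_n$ is not constant, and take $n=3-t$. Then $\partial_{v^*}f_n=v^*_3\,\partial_3f_n+\mathrm{const}$. Hence $\partial_j\partial_{v^*}F\not\equiv0$ for some $j\le3$. The values of this field lie in $S$ and are supported in $[1,4]$.

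In the same way $S$ contains a nonzero vector supported in $[N-5,N]$. Since $N\ge16$, (i) shows that $S^\perp$ contains no short covector. For $\lambda\in S^\perp$ the covector $\lambda\,\partial_jF_u\in S^\perp$ is supported in $[j-2,j+2]$, so it vanishes. Thus $\partial_i\partial_jF$ takes values in $S$ whenever $e_i\in V^0$.

If $\omega=0$, apply (ii) with $s=0$ to values of $\partial_{n-1}\partial_{n+1}F$, $n=7,8$. If $\omega=1$, apply it with $s\le1$ to $\partial_n\partial_{n+1}F$. If $\omega=2$ and $g_-''\equiv0$, apply it with $s\le1$ to $\partial_n^2F$. In the remaining case let $\lambda\in S^\perp$ vanish at the first site of $V^0$. The equations $\lambda(\partial_j^2F)=0$, $j\le N-2$, successively give $\lambda_{j+1}=0$. So $\lambda$ is supported at the site $N$, and therefore it is zero. Hence $\dim S^\perp\le1$.

c) For $v\in S$ the values of $\partial_j\partial_vF$ lie in $S$ and are supported in $[j-1,j+1]$, so they vanish. Hence the covectors $d(\partial_jf_n)$ lie in $S^\perp$. For a suitable value of $j-n$ they are nonzero and supported in $3-\omega$ consecutive sites. It remains to apply the transposed form of (ii) with $n=7,8$. Lemma 11 is proved.

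\medskip
{\bf Lemma 12.} {\it If $f$ is a polynomial, then $\rk V^0\le2$.}

{\bf Proof.} We first construct a polynomial field $F^*\in\cE$ which is the right-hand side of another reduction of the same lattice. If $e_1\in K$, we replace $\varphi$ by zero. Otherwise consider the derivatives $g$ of $\varphi$ of order greater than $\deg f$. The fields $ge_1$ are derivatives of $F$, so they belong to $\cE$. The functions $g$ lie in the kernel of the nonzero operator $\ell e_1$, hence they span a finite-dimensional space. Therefore $\varphi$ is a quasi-polynomial, and its part with nonzero exponents is a linear combination of the $g$. Subtracting this part, we stay in $\cE$. We treat $\psi$ in the same way.

The field $F^*$ may have more detached ends than $F$. Let $W$ be the subspace $V^0$ constructed for $F^*$. By Lemma 11, every chain of $F^*$-invariant subspaces from $0$ to $W$ has a quotient of dimension at least $\dim W-2$. So Lemma 4 gives $\rk W\le2$.

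Let $U_k$ be the span of $e_{8-k},\dots,e_{8+k}$ for $k=0,1,2,3$. These four nested subspaces lie in $W$, so $\rk U_k=\rk U_{k+1}$ for some $k$. Then $F_uU_k\subset U_{k+1}\subset\overline{U_k}$, and $\overline{U_k}$ is invariant under $F$ by Lemma 2c. It contains $e_7$ and $e_8$, so by Lemma 11a it contains $V^0$. Lemma 12 is proved.
\medskip

We can now state the main result.

\medskip
{\bf Theorem 3.} {\it Let $f$ be not affine and depend on both $u_{n+1}$ and $u_{n-1}$. Suppose that one reduction (\ref{red}) with $N\ge16$ and with $\delta$ detached ends has $3+\delta$ independent integrals. Then a substitution $u_n\to\mu(u_n-hxy)$ with constant $\mu\ne0$ and $h$, together with a rescaling of $x$, brings lattice (\ref{lat}) to one of the forms (\ref{T1}), (\ref{T2}), (\ref{T3}). For $\delta=0$ the number three cannot be replaced by two.}

{\bf Proof.} We have $\rk V^0\ge3$. By Lemma 11b,
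\begin{equation}\label{star}
\text{no $F$-invariant subspace of rank at most one contains a short vector.}
\end{equation}
In particular this applies to $K$.

{\it Step 1: a family of screenings.} By Lemma 12, $f$ is not a polynomial. By Lemma 1c it has a nonzero exponent. Write the shifts of this exponent as
\[
\alpha_k(u)=\sum_m\mathsf a_mu_{k+m},\qquad \mathsf a_0\ne0 .
\]
For $3\le k\le N-2$ the fields $\partial_kF$ are shifts of one another. Since $\mathsf a_0\ne0$, the covector $\alpha_k$ is an exponent of $\partial_kF$. Lemma 1a gives fields $\beta_ke^{\alpha_k(u)}\in\cE$ with
\[
\beta_k=\mathsf b_{-1}e_{k-1}+\mathsf b_0e_k+\mathsf b_1e_{k+1}\ne0 .
\]
The component $k+m$ of $\partial_kF$ depends only on $u_{k+m-1},u_{k+m},u_{k+m+1}$. So if $\mathsf b_m\ne0$, then $\alpha_k$ involves only these variables. Put $\mathsf a(z)=\sum\mathsf a_mz^m$ and $\mathsf b(z)=\sum\mathsf b_mz^m$. Then
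\[
\sum_j\alpha_k(\beta_{k+j})z^j=\mathsf a(z)\,\mathsf b(1/z)=c_{-1}z^{-1}+c_0+c_1z\ne0 .
\]

By (\ref{star}), $\beta_k\notin K$, so these fields define screenings on $V/K$. Lemma 7 and (\ref{star}) show that they are regular for $4\le k\le N-3$. We normalize $c_0=2$ and apply Lemma 9 to $k=7,8,9$. The determinant $8-4c_1c_{-1}$ is positive, so
\begin{equation}\label{ab}
\mathsf a(z)\,\mathsf b(1/z)=2\qquad\text{or}\qquad \mathsf a(z)\,\mathsf b(1/z)=-z^{-1}(z-1)^2 .
\end{equation}

{\it Step 2: there is only one family.} Step 1 applies to every nonzero exponent of $f$. Two exponents that are not shifts of one another would give six distinct regular screenings with $k=7,8,9$. Their vectors are supported in the five sites $6,\dots,10$, which contradicts Lemma 9. So $f$ has finitely many exponents, and by Lemma 1c
\[
f_n=\sum_{|k-n|\le1}h_{nk}e^{\alpha_k(u)}+h_n ,
\]
where $h_{nk}$ and $h_n$ are polynomials in $u_{n-1},u_n,u_{n+1}$.

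{\it Step 3: the coefficients.} Apply Lemma 8b on $V/K$ to $F$ and the screening with $k=8$. The operator $\partial_{\beta_8}$ annihilates $\varphi$ and $\psi$, and $\alpha_k(\beta_8)=2$ only for $k=8$. Comparing the parts with generalized eigenvalue $2$, we see that $\sum_nh_{n8}e_n-\nu\beta_8$ takes values in $K$. It vanishes by (\ref{star}). Denoting by $T$ the shift $n\to n+1$, we obtain
\[
f_n=\nu\,\mathsf b(T^{-1})\exp\bigl(\mathsf a(T)u_n\bigr)+h_n,\qquad\nu\ne0 .
\]

The part $G_0$ with generalized eigenvalue zero consists of $\varphi e_1+\psi e_N+\sum h_ne_n$ and of the exponential terms with $\alpha_k(\beta_8)=0$. By Lemma 8b the field $\partial_{\beta_8}G_0=\sum(\partial_{\beta_8}h_n)e_n$ takes values in $K$. It is supported in $[6,10]$, so it vanishes. By shifting, $\partial_{\beta_k}h_n=0$ for all $k$. The three vectors $\beta_k$ whose hulls start at $n+1$, $n$, $n-1$ give a triangular system for the derivatives of $h_n$. Hence $h_n=h$ is a constant. The condition $\alpha_8(G_0)=0$ now reads $h\,\mathsf a(1)=0$.

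In the first case of (\ref{ab}) both factors are monomials and $f_n$ depends only on $u_n$, which is excluded. In the second case $\mathsf a(z)=\mu z^s(z-1)^d$ with $d\in\{0,1,2\}$, and
\[
f_n=-\frac{\nu}{\mu}\,T^{-1}(T-1)^{2-d}\exp\bigl(\mu(T-1)^du_n\bigr)+h ,
\]
where $h=0$ if $d=0$. In the variables $\mu(u_n-hxy)$ and $-\nu x$ we get (\ref{T1}) for $d=2$, (\ref{T2}) for $d=1$ and (\ref{T3}) for $d=0$.

{\it Step 4: sharpness.} Let $q\ne0,1$ and
\[
f=e^{u_{n+1}-u_n}-qe^{u_n-u_{n-1}},\qquad \varphi=e^{u_2-u_1},\qquad \psi=-qe^{u_N-u_{N-1}} .
\]
Then $F=\sum_{n<N}(e_n-qe_{n+1})e^{u_{n+1}-u_n}$ and $\delta=0$. Put
\[
I_1=\sum_{n=1}^Nq^{-n}u_{n,x},\qquad I_2=\sum_{n=1}^Nq^{-n}\Bigl(nu_{n,xx}-\frac12u_{n,x}^2\Bigr).
\]
The coefficient of each exponential in $D_yI_1$ and $D_yI_2$ vanishes. The integrals are independent, because the covectors $(q^{-n})$ and $(nq^{-n})$ are. This holds for every $N$, yet the lattice cannot be brought to (\ref{T1})--(\ref{T3}) by the indicated substitutions. Theorem 3 is proved.

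\medskip
{\bf Corollary of Theorem 3.} {\it If $f$ is as in Theorem 3 and the lattice is not equivalent to one of (\ref{T1})--(\ref{T3}), then every reduction with $N\ge16$ has at most four independent integrals, whatever $\varphi$ and $\psi$ are.}

\section{Appendix}

\subsection{Proof of Lemma 3}

Choose $\rk U$ rows $P=\Lambda\ell$ whose restrictions to $U$ are independent over $\cD$ and have the least possible sum of orders. The leading coefficients $\sigma$ of these restrictions are independent over $\cF$, since otherwise one of the orders could be lowered. Choose a point $(x,u',u'',\dots)$ at which all coefficients are regular and the covectors $\sigma$ are independent. We may assume that $x=0$ at this point. Let $u^\circ(x)$ be a polynomial curve with $u^\circ(0)=0$ and with the chosen derivatives up to a sufficiently high order.

For $v\in U$ and small $\eta$ solve the Goursat problems
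\begin{align*}
u_{xy}&=G(u),& u(x,0)&=u^\circ(x),& u(0,y)&=0,\\
w_{xy}&=G_u(u)w,& w(x,\eta)&=v,& w(0,y)&=v .
\end{align*}
The function $w$ takes values in $U$ and is analytic in $x,y,\eta$. By (\ref{lin}),
\[
\partial_y\bigl(\ell[w_x]\bigr)=(Z_G\ell)[w_x]+\ell[G_uw]=0 .
\]
Since $w_x=0$ at $y=\eta$, we get $\ell[w_x]=0$. Hence $P[w_x]=0$ at $y=0$.

Write $w(x,0)=\sum w_{jk}x^j\eta^k$. By Picard iteration the $w_{jk}$ are polynomials in the Taylor coefficients of $u^\circ$. The scaling $(x,y,\eta)\to(\varepsilon x,y/\varepsilon,\eta/\varepsilon)$ shows that replacing $u^\circ(x)$ by $u^\circ(\varepsilon x)$ multiplies $w_{jk}$ by $\varepsilon^{j-k}$. Let $\varepsilon\to0$. We find that $w_{jk}=0$ for $j<k$, and that $w_{kk}$ has the same value as for $u^\circ=0$.

For $u^\circ=0$ the solution is $u=s\rho$ with $s=-\kappa^{-1}\log(1-\kappa xy)$, or $s=xy$ if $\kappa=0$. The second equation becomes $w_{xy}=(1-\kappa xy)^{-2}Aw$. The substitution
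\[
w=\Phi(z),\qquad z=\frac{x(y-\eta)}{1-\kappa xy},\qquad \Phi(0)=v,
\]
satisfies the boundary conditions and reduces this equation to
\[
z(1+\kappa z)\Phi_{zz}+(1+2\kappa z)\Phi_z=A\Phi .
\]
We solve it by a power series. Since $z=-x\eta$ at $y=0$,
\[
w_{kk}=\frac{(-1)^k}{(k!)^2}\prod_{j=0}^{k-1}\bigl(A-\kappa j(j+1)\bigr)v .
\]

If $P|_U$ has order $k-1$, then the coefficient of $\eta^k$ in $P[w_x]$ at $x=y=0$ equals $k!\,\sigma(w_{kk})$. So $\sigma(w_{kk})=0$ for all $v\in U$. Therefore each $\sigma$ vanishes on all root subspaces of $A$ whose eigenvalues are not of the form $\kappa j(j+1)$. There are $\rk U$ independent covectors $\sigma$, and this proves Lemma 3.

\subsection{Proof of Theorem 2}

Let $I=(I_1,I_2)$ be the integrals, of orders at most $m$, and let $\ell$ be their linearization. Then $\partial_yI+\ell[F]=0$, and hence $\ell[\partial_iF]=0$.

{\it Step 1: freezing $x$ and $y$.} Fix a generic point $(x_0,y_0)$ and put $n=2m-1$. On the space of the variables $u',\dots,u^{(n)}$ consider the polynomial vector fields
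\[
Y_{i,c}=\sum_{k=1}^nD^{k-1}[\partial_iF]\Big|_{x=x_0,\,y=y_0,\,u=c}\ \frac{\partial}{\partial u^{(k)}} .
\]
They annihilate the $2m$ independent functions $D^kI_j$, $0\le k<m$. So the Lie algebra generated by them has generic corank at least $2m$.

Substitute $u^{(k)}\to\varepsilon^{-k}u^{(k)}$ and divide the fields by $\varepsilon$. As $\varepsilon\to0$, the terms containing explicit $x$-derivatives of $F$ disappear. We obtain the analogous fields for the autonomous function $F^0(u)=F(x_0,y_0,u)$. The generic rank cannot increase in the limit. By the Frobenius theorem there are $2m$ functionally independent functions $J(u',\dots,u^{(n)})$ with $\ell_J[\partial_iF^0]=0$ for all $i$.

If the rows $\ell_J$ had rank one over $\cD$, the leading coefficients of all their combinations would be proportional. Their span over $\cF$ would then have dimension at most $n<2m$. So two of the $J$ are independent, and Lemma 10 applies to them. Integrating the resulting expressions for $\partial_iF^0$, we get on an open set
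\[
F=\sum_{j=1}^N\beta_j(x,y)e^{\theta_j}+c(x,y),\qquad\theta_j=\alpha_j(x,y)(u).
\]
Here the numbers $a_{ij}=2\alpha_i(\beta_j)/\alpha_j(\beta_j)$ form the Cartan matrix of a simple Lie algebra. All $N$ exponentials occur, since $F$ is not constant along any vector.

For generic $v$ the numbers $\alpha_j(v)$ are simple eigenvalues of the analytic matrix $F_u^{-1}\partial_vF_u$. So $\alpha_j$, $\beta_j$ and $c$ are locally analytic, and the $a_{ij}$ are constant. We remove $c$ by adding a function of $x,y$ to $u$. Separating the exponentials in $\partial_yI+\ell[F]=0$, we then find
\[
\partial_yI=0,\qquad \ell[\beta_je^{\theta_j}]=0 .
\]
In particular $\ell$ does not depend on $y$.

{\it Step 2: dependence on $x$.} Fix $y$. The operator $\ell\beta_ie^{\theta_i}$ annihilates the functions $e^{\alpha_i(x,y)(c)}$ for all $c\in V$. If $\ell\beta_i\ne0$, these functions span a finite-dimensional space, so $\alpha_i$ does not depend on $x$.

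Formula (\ref{lin}) remains valid for fields depending on $x$. So for such an index $i$ we get $Z_i\ell=-M_ie^{\theta_i}\alpha_i$ with $M_i\ne0$, as in (\ref{Zl}). If $\ell\beta_j=0$ for another index $j$, then applying $Z_i$ gives $\alpha_i(\beta_j)=0$. The Cartan matrix is indecomposable and $\ell\ne0$, so all $\ell\beta_j$ are nonzero. Thus $\alpha_j=\alpha_j(y)$ and $\beta_j=e^{\phi_j(x,y)}b_j(y)$, where the vectors $b_j$ are defined by $\alpha_i(b_j)=a_{ij}$.

{\it Step 3: dependence on $y$.} Adding a function of $x$ to $u$, we arrange that $\phi_j(x,y_0)=0$. Then the autonomous fields $b_j(y_0)e^{\alpha_j(y_0)(u)}$ are annihilated by $\ell$. By Lemma 10 they are regular screenings. For $y$ close to $y_0$ apply Lemma 5 to the $j$-th of them, with
\[
\tilde\beta=b_j(y),\qquad\tilde\theta=\alpha_j(y)(u)+\phi_j(x,y).
\]
The numbers $p,q$ are close to $2$, so $\tilde M$ is a nonzero constant multiple of $M$. By regularity $\tilde\beta$ is proportional to $b_j(y_0)$. Comparing the two factorizations, we get $\tilde\theta'=\alpha_j(y_0)(u')$. So $\alpha_j$ and $b_j$ are constant and $\phi_j=\phi_j(y)$. The variables $w_j=\alpha_j(u)+\phi_j(y)$ satisfy (\ref{toda}). Theorem 2 is proved.

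\section{Conclusions}

We have shown that for nonlinear lattices (\ref{lat}) with two-sided interaction, complete sets of integrals are not needed for the classification. Three integrals of one sufficiently long reduction with coupled ends single out the Toda lattice, and two do not. The bound $N\ge16$ and the numbers $3+\delta$ for $\delta>0$ are not claimed to be optimal.

Theorem 1 shows that irreducible systems which are polynomial along no direction have no intermediate numbers of integrals. By Lemma 4, irreducible polynomial systems with $N\ge2$ have no nontrivial integrals at all. We have not settled the case of a general irreducible system that is polynomial along some directions but not all. This gap does not affect Theorem 3.

\begin{thebibliography}{99}

\bibitem{H13} I.T. Habibullin, Characteristic Lie rings, finitely-generated modules and integrability conditions for (2+1)-dimensional lattices, {\it Phys. Scr.} {\bf 87} (2013) 065005.

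\bibitem{HK20} I.T. Habibullin and M.N. Kuznetsova, A classification algorithm for integrable two-dimensional lattices via Lie--Rinehart algebras, {\it Theoret. and Math. Phys.} {\bf 203} (2020) 569--581.

\bibitem{HKS} I.T. Habibullin, M.N. Kuznetsova and A.U. Sakieva, Integrability conditions for two-dimensional lattices, arXiv:2005.09712.

\bibitem{FHKN} E.V. Ferapontov, I.T. Habibullin, M.N. Kuznetsova and V.S. Novikov, On a class of 2D integrable lattice equations, arXiv:2005.06738.

\bibitem{GH} R.N. Garifullin and I.T. Habibullin, On the symmetry classification of integrable chains in 3D. Darboux-integrable reductions and their higher symmetries, arXiv:2512.23984.

\bibitem{HS} I.T. Habibullin and A.U. Sakieva, On integrable reductions of two-dimensional Toda-type lattices, arXiv:2405.10666.

\bibitem{SY} A.B. Shabat and R.I. Yamilov, {\it Exponential systems of type I and the Cartan matrices}, Preprint, Bashkirian Branch of the USSR Academy of Sciences, Ufa, 1981 (in Russian).

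\bibitem{Nie} Z. Nie, On characteristic integrals of Toda field theories, arXiv:1303.1124.

\bibitem{SS} V.V. Sokolov and S.Ya. Startsev, Symmetries of nonlinear hyperbolic systems of the Toda chain type, {\it Theoret. and Math. Phys.} {\bf 155} (2008) 802--811.

\bibitem{St} S.Ya. Startsev, Formal integrals and Noether operators of nonlinear hyperbolic partial differential systems admitting a rich set of symmetries, arXiv:1511.09418.

\bibitem{AvM} M. Adler and P. van Moerbeke, Kowalewski's asymptotic method, Kac--Moody Lie algebras and regularization, {\it Commun. Math. Phys.} {\bf 83} (1982) 83--106.

\bibitem{Yo} H. Yoshida, Necessary condition for the existence of algebraic first integrals I, II, {\it Celestial Mech.} {\bf 31} (1983) 363--399.

\bibitem{FF} B. Feigin and E. Frenkel, Integrals of motion and quantum groups, {\it Lecture Notes in Math.} {\bf 1620}, Springer, 1996, 349--418.

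\bibitem{Kac} V.G. Kac, {\it Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\end{thebibliography}

\end{document}
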